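# The Exact Range of Inertia for Global Convergence of Block Majorization Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much inertia the block majorization minimization framework TITAN of Hien, Phan and Gillis can carry while its bounded sequences still converge. Their global convergence theorem needs a fixed amount of damping, together with either restarting steps or a further restriction on the inertia. We remove the last two requirements and let the damping decrease to zero. Global convergence is then guaranteed if and only if an explicit series, built from the damping and the Kurdyka–Łojasiewicz inequality, converges. Necessity already holds for the cyclic block proximal gradient method with Nesterov type extrapolation. For this method on multiconvex problems, we also prove sub-sequential convergence with no damping at all. Finally, we give a two-block polynomial problem on which the method with the FISTA weights fails to converge from an open set of initial points.

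## 1 Introduction

Our subject is the block-structured problem

$$\min_{x\in\mathcal X}\ F(x):=f(x_1,\dots,x_m)+\sum_{i=1}^m g_i(x_i),\qquad \mathcal X=\mathcal X_1\times\dots\times\mathcal X_m. \tag{1}$$

Each $\mathcal X_i$ is a closed convex subset of a Euclidean space $\mathbb E_i$, the function $f$ is real valued, the $g_i$ are proper, and all these functions are lower semi-continuous. Write $\tilde g_i=g_i+\mathcal I_{\mathcal X_i}$, where $\mathcal I$ denotes an indicator function, and $\Phi=f+\sum_i\tilde g_i$. A point $x$ is *critical* if $0\in\partial\Phi(x)$, with $\partial$ the limiting subdifferential. *Sub-sequential convergence* means that all limit points of the iterates are critical. *Global convergence* means that the whole sequence converges to a critical point.

TITAN (Hien, Phan and Gillis, 2023) updates the blocks in turn by minimizing a surrogate with an added inertial force. Its analysis rests on a descent inequality with coefficients $\gamma_i^k$ and $\eta_i^k$, recalled in Section 2. The inertia is limited by requiring $\gamma_i^{k}\le C\eta_i^{k-1}$ for a constant $C<1$.

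The main theorem of that paper gives global convergence of bounded sequences when $\Phi$ is a Kurdyka–Łojasiewicz (KL) function and $\underline l\le\eta_i^k/2\le\overline l$. It requires in addition that $C<\underline l/\overline l$, or that restarting steps keep $F$ decreasing.

### 1.1 Applications

In matrix factorization, $\eta_i^k$ is proportional to a block Lipschitz constant that changes with the iterates. The ratio $\underline l/\overline l$ is then unknown in advance, while restarting costs evaluations of $F$. The experiments of Hien, Phan and Gillis (2023) use $C=0.9999^2$ without restarting, and so come with a sub-sequential guarantee only.

The most common extrapolation weights raise a further issue. The FISTA weights and the weights $(k-1)/(k+2)$ tend to one, so they satisfy the condition for no $C<1$.

### 1.2 Related works

**Inertial block-coordinate methods.** The global convergence results of Xu and Yin (2013, 2017) require monotone objective values. Those of Pock and Sabach (2016), Ochs (2019) and Hien, Gillis and Patrinos (2020) keep a fixed amount of damping. The recent method of Yang (2026) uses restarting steps and weights that eventually stay away from one. Hien, Leplat and Gillis (2024) allow weights tending to one on multiconvex problems. They obtain sub-sequential convergence by a safeguard that makes the extrapolation steps square summable.

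Pock and Sabach (2016) observed that their two-block method iPALM performs much better with Nesterov's dynamic weights, and left its convergence in that regime open.

**Vanishing damping.** For one convex block, the FISTA iterates converge (Jang and Ryu, 2025; Boţ, Fadili and Nguyen, 2025). The closest precedent for our positive result is in continuous time. Haraux and Jendoubi (2013) study $\ddot x+a(t)\dot x+\nabla f(x)=0$ when all critical points of $f$ are global minimizers. Under a Łojasiewicz inequality, they prove convergence of bounded solutions for $a(t)\ge c(1+t)^{-r}$ with $r$ small enough.

**Techniques.** We use the energy and the subgradient estimate of Hien, Phan and Gillis (2023), and KL telescoping as in Bolte, Sabach and Teboulle (2014). Transferring the KL inequality from the objective to a perturbed energy appears in Bégout, Bolte and Jendoubi (2015), Li and Pong (2018), and Li, Milzarek and Qiu (2023). The first of these papers also compares trajectories with a one-dimensional worst-case flow, as we do.

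Our counterexamples spiral around a circle, like the classical "Mexican hat" examples (see Absil, Mahony and Andrews, 2005). Those functions violate the KL inequality. Ours satisfy it, and the rotation comes from the order of the block updates.

### 1.3 Contribution

First, we replace $C$ by $1-\epsilon_k$, where $\epsilon_k\in(0,1]$ is any non-increasing sequence. We find the condition on $\epsilon_k$ that is **necessary and sufficient** for the convergence of all bounded TITAN sequences (Theorems 3 and 6). It needs neither restarting nor the upper bound $\overline l$. With $S_k=\epsilon_1+\dots+\epsilon_k$, it takes the following forms (Corollary 7).

| Class of objectives $\Phi$ | Global convergence is guaranteed if and only if |
|---|---|
| KL functions | $\inf_k\epsilon_k>0$ |
| Semi-algebraic functions | $\epsilon_k=k^{-o(1)}$ |
| KL exponent $\theta\in(\frac12,1)$ | $\sum_k S_k^{-\theta/(2\theta-1)}<\infty$ |
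| KL exponent $\frac12$ | $S_k/\log k\to\infty$ |

*Table 1: The exact range of inertia.*

In particular, every constant $C<1$ works for every KL function. For $\epsilon_k=k^{-r}$ and exponent $\theta\in[\frac12,1)$, the exact range is $r<(1-\theta)/\theta$.

Then, for the Nesterov type block proximal gradient method on multiconvex problems, we prove sub-sequential convergence at the endpoint $C=1$ (Theorem 5).

Finally, we show that this method need not converge with Nesterov's weights, even for two blocks, a polynomial objective and an open set of initial points (Theorem 8). The global convergence theory of iPALM therefore cannot be extended to dynamic weights, and the convergence of FISTA does not extend from one block to two.

### 1.4 Organization of the paper

Section 2 states the method, the conditions and the criterion. Section 3 proves that the criterion is sufficient. Section 4 treats the Nesterov type method and shows that the criterion is necessary. Section 5 concludes. The appendices contain a preliminary fact and the analysis of the two counterexamples.

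## 2 Inertial Block Majorization Minimization with Vanishing Damping

Set $\Delta^k=x^k-x^{k-1}$ and $x^{k,i}=(x_1^{k+1},\dots,x_i^{k+1},x_{i+1}^k,\dots,x_m^k)$, so that $x^{k,0}=x^k$. A block surrogate $u_i:\mathcal X_i\times\mathcal X\to\mathbb R$ satisfies $u_i(y_i,y)=f(y)$ and $u_i(x_i,y)\ge f(x_i,y_{\ne i})$. Starting from $x^{-1},x^0\in\mathcal X$, TITAN computes, for $k=0,1,\dots$ and $i=1,\dots,m$,

$$x_i^{k+1}\in\operatorname*{argmin}_{x_i\in\mathcal X_i}\ u_i(x_i,x^{k,i-1})-\langle\mathcal G_i^k,x_i\rangle+g_i(x_i), \tag{2}$$

where $\mathcal G_i^k$ is the inertial force.

### 2.1 Conditions for TITAN

The following hypotheses are all among those of the global convergence theorem of Hien, Phan and Gillis (2023).

**Assumption 1.**

(i) Each $u_i$ is jointly continuous, and $\|\mathcal G_i^k\|\le A\|\Delta_i^k\|$ for a constant $A$.

(ii) We have $\partial\Phi(x)=\prod_i\big(\partial_{x_i}f(x)+\partial\tilde g_i(x_i)\big)$ and $\partial_{x_i}(u_i+\tilde g_i)=\partial_{x_i}u_i+\partial\tilde g_i$.

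(iii) For each bounded subset of $\mathcal X$ there is a constant $B_0$ with the following property. If $x,z$ lie in the subset and $\mathbf s\in\partial_{x_i}u_i(x_i,z)$, then some $\mathbf t\in\partial_{x_i}f(x)$ satisfies $\|\mathbf s-\mathbf t\|\le B_0\|x-z\|$.

(iv) There are $\gamma_i^k\ge0$ and $\eta_i^k\ge2\underline l>0$ for which the nearly sufficiently decreasing property holds:

$$F(x^{k,i})+\frac{\eta_i^k}{2}\|\Delta_i^{k+1}\|^2\le F(x^{k,i-1})+\frac{\gamma_i^k}{2}\|\Delta_i^k\|^2. \tag{NSDP}$$

We limit the inertia as follows.

**Condition 1.** For a sequence $1\ge\epsilon_1\ge\epsilon_2\ge\dots>0$, we have $\gamma_i^k\le(1-\epsilon_k)\eta_i^{k-1}$ for all $i$ and all $k\ge1$.

### 2.2 KL moduli and the criterion

**Definition 1.** A *modulus* is a non-decreasing function $\psi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, is constant on $[1,\infty)$, has a Lipschitz square, and satisfies $\int_0^1ds/\psi(s)<\infty$. We write $\Lambda$ for the Lipschitz constant of $\psi^2$.

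The function $\Phi$ *has modulus $\psi$ at $x^*$* if there are $c,\delta>0$ such that

$$\operatorname{dist}(0,\partial\Phi(x))\ge c\,\psi\big(\Phi(x)-\Phi(x^*)\big)$$

whenever $\|x-x^*\|<\delta$ and $0<\Phi(x)-\Phi(x^*)<\delta$.

This is only a normalization: $\Phi$ has the KL property at a point if and only if it has some modulus there (Appendix A). KL exponent $\theta\in[\frac12,1)$ corresponds to $\psi_\theta(s)=\min\{s,1\}^\theta$, and a smaller exponent implies exponent $\frac12$.

Given $\psi$, let

$$\xi(s)=\int_0^s\frac{dr}{\psi(r)},\qquad T(s)=\int_s^1\frac{dr}{\psi(r)^2}.$$

Since $\psi(s)^2\le\Lambda s$, the function $T$ maps $(0,1]$ onto $[0,\infty)$. Its inverse $\Theta$ solves $\Theta'=-\psi(\Theta)^2$ with $\Theta(0)=1$.

Put $V=\psi\circ\Theta$. This is the speed of a gradient flow along which the KL inequality is an equality. It is positive and non-increasing. From $(\xi\circ\Theta)'=-V$ and $|(V^2)'|\le\Lambda V^2$ we get

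$$\xi(\Theta(t))=\int_t^\infty V,\qquad V(t+t')\ge e^{-\Lambda t'/2}\,V(t)\qquad(t,t'\ge0). \tag{3}$$

Our criterion is

$$\sum_{k\ge1}V(cS_k)<\infty\quad\text{for every }c>0. \tag{$\star$}$$

It forces $S_k\to\infty$. By (3), it holds for every modulus when $\inf_k\epsilon_k>0$. For $\psi_\theta$, direct integration gives

$$V(t)=e^{-t/2}\quad(\theta=\tfrac12),\qquad V(t)=\big(1+(2\theta-1)t\big)^{-\theta/(2\theta-1)}\quad(\theta>\tfrac12). \tag{4}$$

## 3 Convergence analysis

Define

$$K_k=\sum_{i=1}^m\frac{\eta_i^{k-1}}2\|\Delta_i^k\|^2,\qquad E_k=F(x^k)+K_k,\qquad d_k=\sqrt{K_{k-1}+K_k}.$$

When the damping vanishes, the descent inequality no longer shows directly that $d_k\to0$. We therefore work with the set $\Omega$ of limits of those subsequences $x^{k_n}$ along which $d_{k_n}\to0$.

**Proposition 2.** *Suppose that Assumption 1 and Condition 1 hold and that $\{x^k\}$ is bounded.*

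*(A) The sequence $E_k$ decreases to a finite limit $E_\infty$, and $E_{k-1}-E_{k+1}\ge\epsilon_kd_k^2$ for $k\ge2$.*

*(B) There is a constant $B$ with $\operatorname{dist}(0,\partial\Phi(x^k))\le Bd_k$ for $k\ge2$.*

*(C) If $S_k\to\infty$, then $\Omega$ is a non-empty compact set of critical points, and $\Phi=E_\infty$ on $\Omega$.*

*Proof.* (A) Summing (NSDP) over $i$ gives $E_{k+1}\le E_k-\epsilon_kK_k$. Add two consecutive instances and use $\epsilon_{k-1}\ge\epsilon_k$. The limit is finite because the lower semi-continuous function $\Phi$ is bounded below on compact sets.

(B) The optimality condition of (2) gives $\mathcal G_i^{k-1}=\mathbf s_i+\mathbf v_i$, with $\mathbf s_i\in\partial_{x_i}u_i(x_i^k,x^{k-1,i-1})$ and $\mathbf v_i\in\partial\tilde g_i(x_i^k)$. Choose $\mathbf t_i\in\partial_{x_i}f(x^k)$ with $\|\mathbf s_i-\mathbf t_i\|\le B_0\|\Delta^k\|$. Then $(\mathbf t_i+\mathbf v_i)_i\in\partial\Phi(x^k)$ and

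$$\|\mathbf t_i+\mathbf v_i\|\le B_0\|\Delta^k\|+A\|\Delta^{k-1}\|\le(B_0+A)\,\underline l^{-1/2}d_k.$$

(C) By (A), $\sum_k\epsilon_kd_k^2<\infty$. Hence $\liminf d_k=0$ and $\Omega\ne\emptyset$. The set $\Omega$ is bounded, and it is closed by a diagonal argument.

Let $x^k\to x^*$ and $d_k\to0$ along a subsequence. Comparing $x_i^k$ with $x_i^*$ in (2) gives

$$u_i(x_i^k,x^{k-1,i-1})+g_i(x_i^k)\le u_i(x_i^*,x^{k-1,i-1})+g_i(x_i^*)+\langle\mathcal G_i^{k-1},x_i^k-x_i^*\rangle.$$

Along the subsequence, this yields $\limsup g_i(x_i^k)\le g_i(x_i^*)$. By lower semi-continuity, $g_i(x_i^k)\to g_i(x_i^*)$. Also, $f(y)=u_i(y_i,y)$ is continuous on $\mathcal X$. Thus $\Phi(x^*)=\lim F(x^k)=E_\infty$ along the subsequence. Part (B) and the closedness of the limiting subdifferential now give $0\in\partial\Phi(x^*)$. ∎

**Theorem 3 (Global convergence).** *Suppose that Assumption 1 and Condition 1 hold, that $\{x^k\}$ is bounded, and that $\Phi$ has modulus $\psi$ at each point of $\Omega$. If $(\star)$ holds, then $\sum_k\|\Delta^k\|<\infty$ and $x^k$ converges to a critical point $x^*$. Moreover, there are $c,c'>0$ such that, for all large $k$,*

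$$F(x^k)-F(x^*)\le\Theta(cS_k),\qquad\|x^k-x^*\|\le c'\sum_{j\ge k}V(cS_j).$$

*Proof.* Let $H_k=E_k-E_\infty$. If some $H_k$ is zero, the sequence is eventually constant by Proposition 2(A), and its limit lies in $\Omega$. So assume that $H_k>0$ for all $k$.

*Step 1: a KL inequality for the energy.* We claim that $\psi(H_k)\le B_1d_k$ for some $B_1$ and all large $k$. Otherwise $d_k/\psi(H_k)\to0$ along a subsequence. Since $\psi$ is bounded, $d_k\to0$ along it, and we may assume that it converges to a point of $\Omega$. The KL inequality at that point and Proposition 2 give, far along the subsequence,

$$\psi\big((F(x^k)-E_\infty)_+\big)=O(d_k).$$

Now $H_k\le(F(x^k)-E_\infty)_++d_k^2$, and $\psi^2$ is non-decreasing and Lipschitz. Hence $\psi(H_k)^2=O(d_k^2)$ along the subsequence, a contradiction.

*Step 2: two telescoping inequalities.* Put $D_k=H_{k-1}-H_{k+1}$ and $\kappa=B_1^2+\Lambda$. Since $D_k\ge\epsilon_kd_k^2$, for large $k$ we have

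$$\psi(H_{k-1})^2\le\psi(H_k)^2+\Lambda D_k\le\kappa D_k/\epsilon_k.$$

Taking the geometric mean of these two lower bounds on $D_k$ also gives $D_k\ge\epsilon_kd_k\psi(H_{k-1})/\sqrt\kappa$. As $\psi\le\psi(H_{k-1})$ on $[H_{k+1},H_{k-1}]$, it follows that

$$T(H_{k+1})-T(H_{k-1})\ge\frac{\epsilon_k}{\kappa},\qquad\xi(H_{k-1})-\xi(H_{k+1})\ge\frac{\epsilon_kd_k}{\sqrt\kappa}. \tag{5}$$

Summing the first inequality gives $2T(H_k)\ge S_k/\kappa-O(1)$. With $c=1/(4\kappa)$, we obtain $H_k\le\Theta(cS_k)$ for large $k$.

*Step 3: the length.* Sum the second inequality in (5), then use (3) and the monotonicity of $V$. For all large $l$,

$$\sum_{j\ge l}\epsilon_jd_j\le2\sqrt\kappa\,\xi(H_{l-1})\le2\sqrt\kappa\int_{cS_{l-1}}^\infty V\le2c\sqrt\kappa\sum_{j\ge l}\epsilon_jV(cS_{j-1}). \tag{6}$$

Fix a large $k$. Set $a_k=1/\epsilon_k$, and $a_l=1/\epsilon_l-1/\epsilon_{l-1}\ge0$ for $l>k$, so that $\sum_{l=k}^ja_l=1/\epsilon_j$. Multiplying (6) by $a_l$ and summing over $l\ge k$ removes the weights:

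$$\sum_{j\ge k}d_j\le2c\sqrt\kappa\sum_{j\ge k}V(cS_{j-1})<\infty.$$

Since $\|\Delta^j\|\le\underline l^{-1/2}d_j$, the sequence has finite length and its limit lies in $\Omega$. The two estimates follow from $F(x^k)\le E_k$ and $\|x^k-x^*\|\le\sum_{j>k}\|\Delta^j\|$. ∎

**Remark 4 (Convergence rate and restarting).** Let $\epsilon_k=k^{-r}$ with $0\le r<(1-\theta)/\theta$. For exponent $\theta>\frac12$, Theorem 3 gives

$$\|x^k-x^*\|=O\big(k^{-(1-\theta-r\theta)/(2\theta-1)}\big).$$

For $\theta=\frac12$, it gives $O(\exp(-c''k^{1-r}))$ for some $c''>0$. At $r=0$ these are the usual KL rates. A restarting step has $\mathcal G_i^k=0$ and $\gamma_i^k=0$, so the theorem covers restarted sequences as well.

## 4 The Nesterov Type Block Proximal Gradient Method

In this section the $g_i$ are convex, and $f$ is continuously differentiable and convex in each block. We consider the update

$$\begin{aligned}\bar x_i^k&=x_i^k+\beta_i^k\Delta_i^k,\\ x_i^{k+1}&=\operatorname*{argmin}_{x_i}\ \big\langle\nabla_if(\bar x_i^k,x_{\ne i}^{k,i-1}),x_i\big\rangle+\frac{L_i^k}2\|x_i-\bar x_i^k\|^2+\tilde g_i(x_i),\end{aligned}\tag{7}$$

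where $L_i^k$ is a Lipschitz constant of $\nabla_if(\cdot,x_{\ne i}^{k,i-1})$ on $\mathbb E_i$. This is the method of Xu and Yin (2013), and it is iPALM with equal inertial parameters. It is also TITAN with the Lipschitz gradient surrogate and

$$\mathcal G_i^k=\nabla_if(x^{k,i-1})-\nabla_if(\bar x_i^k,x_{\ne i}^{k,i-1})+L_i^k\beta_i^k\Delta_i^k.$$

**Verifying the (NSDP).** We retain two terms that are usually discarded. Fix $i$ and $k$, and abbreviate

$$x=x_i^k,\quad y=\bar x_i^k,\quad x^+=x_i^{k+1},\quad L=L_i^k,\quad\phi=f(\cdot,x_{\ne i}^{k,i-1}),\quad\chi=\tfrac L2\|\cdot\|^2-\phi.$$

Both $\phi$ and $\chi$ are convex with $L$-Lipschitz gradients. The Bregman divergence of such a function satisfies $D_\phi(a,b)\ge\frac1{2L}\|\nabla\phi(a)-\nabla\phi(b)\|^2$ (Nesterov, 2004, Theorem 2.1.5).

Since $L(y-x^+)-\nabla\phi(y)\in\partial\tilde g_i(x^+)$, the subgradient inequality gives

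$$F(x^{k,i-1})-F(x^{k,i})\ge L\langle y-x^+,x-x^+\rangle-\frac L2\|x^+-y\|^2+D_\phi(x,y)+D_\chi(x^+,y).$$

Therefore

$$\begin{aligned}F(x^{k,i-1})-F(x^{k,i})\ge{}&\frac L2\|x^+-x\|^2-\frac L2\|y-x\|^2\\&+\frac1{2L}\|\nabla\phi(x)-\nabla\phi(y)\|^2+\frac1{2L}\|\nabla\chi(x^+)-\nabla\chi(y)\|^2.\end{aligned}\tag{8}$$

In particular, (NSDP) holds with $\eta_i^k=L_i^k$ and $\gamma_i^k=L_i^k(\beta_i^k)^2$. Condition 1 becomes $(\beta_i^k)^2\le(1-\epsilon_k)L_i^{k-1}/L_i^k$.

### 4.1 Sub-sequential convergence without damping

**Theorem 5 (Sub-sequential convergence).** *Suppose that $0<\underline L\le L_i^k\le\overline L$ and $0\le\beta_i^k\le\sqrt{L_i^{k-1}/L_i^k}$. If the sequence generated by (7) is bounded, then $\Delta^k\to0$ and all its limit points are critical.*

*Proof.* By (8), the energy $E_k$ is non-increasing, and it is bounded below. Each non-negative term in its decrease therefore tends to zero.

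Fix $i$ and keep the abbreviations above. Put $w^k=x^+-y$ and $\kappa_k=L_i^{k-1}\|\Delta_i^k\|^2$. Both sequences are bounded, and

$$\kappa_k-L\|y-x\|^2\to0,\qquad\nabla\phi(x)-\nabla\phi(y)\to0,\qquad\nabla\chi(x^+)-\nabla\chi(y)\to0.$$

The last two relations give $Lw^k=\nabla\phi(x^+)-\nabla\phi(x)+o(1)$. Cocoercivity of $\nabla\phi$ then yields $\langle w^k,x^+-x\rangle\ge\|w^k\|^2-o(1)$, that is, $\langle w^k,y-x\rangle\ge-o(1)$. Consequently,

$$\kappa_{k+1}=L\|(y-x)+w^k\|^2\ge\kappa_k+\underline L\|w^k\|^2-o(1). \tag{9}$$

Suppose that $\kappa:=\limsup\kappa_k>0$, and choose $k_n$ with $\kappa_{k_n}\to\kappa$. By (9) and induction on $j$, we have $\kappa_{k_n+j}\to\kappa$ and $w^{k_n+j}\to0$ for every fixed $j\ge0$.

The steps $\Delta_i^{k_n+j}$ thus have length at least $\sqrt{\kappa/\overline L}-o(1)$. Since $\Delta_i^{k+1}=\beta_i^k\Delta_i^k+w^k$ with $\beta_i^k\ge0$, their directions agree up to $o(1)$. Hence, for every $J$,

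$$\liminf_{n\to\infty}\|x_i^{k_n+J}-x_i^{k_n}\|\ge J\sqrt{\kappa/\overline L}.$$

This contradicts boundedness, so $\Delta^k\to0$.

Finally, let $x^*$ be a limit point. Passing to the limit in $L(y-x^+)-\nabla\phi(y)\in\partial\tilde g_i(x^+)$ gives $-\nabla_if(x^*)\in\partial\tilde g_i(x_i^*)$ for each $i$. ∎

### 4.2 The criterion is necessary

Identify $\mathbb R^2$ with $\mathbb C$, keep the real inner product, and write $\mathrm i$ for the imaginary unit. Given a modulus $\psi$ and $\lambda>0$, take three unconstrained blocks $a,b,c\in\mathbb C$ and

$$f(a,b,c)=\langle\mathrm i(c-b),a-b\rangle,\qquad g_1=g_3=0,\qquad g_2(b)=\lambda\,\xi^{-1}\big((|b|-1)_+\big). \tag{10}$$

The function $f$ is twice the signed area of the triangle $abc$. It is affine in each block, so any constant $L_i^k=L>0$ is admissible. The function $g_2$ is convex, and (7) satisfies Assumption 1 for weights in $[0,1]$.

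**Theorem 6 (Sharpness).** *Suppose that $(\star)$ fails for $\psi$ and $\{\epsilon_k\}$. For all small $\lambda>0$, the objective (10) has modulus $\psi$ at every point, and the following holds. Take $L_i^k=1/200$ and any weights $\beta_i^k=\beta_k\in[1-\epsilon_k,1]$ for $k\ge1$. Then there is an initial point $x^{-1}=x^0$ from which (7) generates a bounded sequence whose set of limit points is $\{(z,z,z):|z|=1\}$.*

*Proof.* See Appendix B.1. ∎

The idea is that the cyclic order turns the force $-\nabla g_2$ through a right angle. The triangle then travels around the unit disc, and its progress towards the disc is limited by the damping.

**Corollary 7.** *For each class in Table 1, the stated condition holds if and only if every bounded TITAN sequence satisfying Assumption 1 and Condition 1, for every objective in the class, converges to a critical point.*

*Proof.* The weights $\beta_k=\sqrt{1-\epsilon_k}$ satisfy Condition 1 and are allowed in Theorem 6. By Theorems 3 and 6, $(\star)$ is therefore necessary and sufficient for each fixed modulus.

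*Fixed exponent.* Use (4). For $\theta=\frac12$, the condition $S_k/\log k\to\infty$ clearly implies $(\star)$. Conversely, the terms of the series are monotone, so $(\star)$ gives $ke^{-cS_k/2}\to0$ for every $c>0$. This forces $S_k/\log k\to\infty$.

*Semi-algebraic functions.* Such a function has a KL exponent at each critical point (Attouch et al., 2010). By Proposition 2(C), a finite cover gives one exponent $\theta<1$ on all of $\Omega$. Also, (10) is semi-algebraic when $\psi=\psi_\theta$ with $\theta$ rational.

The exact condition is therefore that $\sum_kS_k^{-a}<\infty$ for every $a>1$. By monotonicity, this is equivalent to $S_k=k^{1-o(1)}$. It is equivalent in turn to $\epsilon_k=k^{-o(1)}$, because $S_k\ge k\epsilon_k$ and $S_{k^2}\le k+k^2\epsilon_k$.

*KL functions.* The minimum of finitely many moduli is a modulus, so one modulus serves on all of $\Omega$. If $\inf_k\epsilon_k>0$, it satisfies $(\star)$.

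If instead $\epsilon_k\to0$, choose $k_n$ with $k_n\ge2^nT_n$, where $T_n=1+S_{k_n}$. Set

$$V(t)=A_0\sum_{n\ge1}\frac{e^{-t/T_n}}{2^nT_n},\qquad\Theta(t)=\int_t^\infty V^2,$$

with $A_0$ chosen so that $\Theta(0)=1$. The relation $\psi(\Theta(t))=V(t)$ defines a modulus, since $(\psi^2)'=2|V'|/V\le2$ and $\int_0^1ds/\psi=\int_0^\infty V<\infty$. Its speed function is $V$. It violates $(\star)$, because

$$\sum_kV(S_k)\ge A_0\sum_n\frac{k_n}{e\,2^nT_n}=\infty.\qquad∎$$

### 4.3 Nesterov's weights with two blocks

The sequence in Theorem 6 starts from a specially chosen point and accumulates at saddle points. For Nesterov's weights, a more robust failure occurs. Take two unconstrained blocks $(s,z),(t,y)\in\mathbb R\times\mathbb C$ and

$$f=\frac12|z-sy|^2+\frac12\big(s-t+\langle\mathrm iz,y\rangle\big)^2,\qquad g_1=0,\qquad g_2=\frac{t^6}6. \tag{11}$$

Both residuals are affine in each block, as in matrix factorization. Assume that $\beta_1^k=\beta_2^k=\beta_k\in[0,1]$ and that

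$$c_1\le(k+1)(1-\beta_k)\le c_2\qquad(k\ge0) \tag{12}$$

for positive constants $c_1,c_2$. With $\beta_0=0$, this covers the FISTA weights and the weights $(k-1)/(k+2)$.

**Theorem 8 (Non-convergence from an open set).** *Under (12), there are $\delta>0$ and a non-empty open set $U\subset\mathbb R^6$ with the following property. For every $x^{-1}=x^0\in U$ and every choice of $L_i^k\in[1,1+5\delta]$, the sequence generated by (7) for (11) is bounded. Its limit points form a circle of positive radius consisting of global minimizers of $F$.*

*Along each such sequence, the smallest block Lipschitz constants lie in $[1,1+5\delta]$. One may therefore use these exact constants, or the fixed value $1+5\delta$.*

*Proof.* See Appendix B.2. ∎

In both examples, restricting the blocks to large balls leaves the iterates unchanged. So neither a lower bound on $F$ nor compact constraints restores convergence.

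## 5 Conclusion

For non-increasing damping, $(\star)$ describes exactly when cyclic TITAN guarantees the convergence of its bounded sequences. Restarting is never needed when $C<1$, and for semi-algebraic problems the damping may vanish at any sub-polynomial rate. At $C=1$, the Nesterov type method keeps sub-sequential convergence on multiconvex problems but loses global convergence.

The criterion is a worst-case statement over a class of objectives, and its necessity uses three blocks. For two blocks we have shown that Nesterov's weights can fail, but we have not determined the exact threshold.

## Appendix A. Preliminaries on the KL property

The KL property at $x^*$ asks for a continuous concave function $\xi_0$ on some interval $[0,\eta)$, with $\xi_0(0)=0$ and a continuous positive derivative on $(0,\eta)$, such that

$$\xi_0'\big(\Phi(x)-\Phi(x^*)\big)\operatorname{dist}(0,\partial\Phi(x))\ge1$$

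for all $x$ near $x^*$ with $0<\Phi(x)-\Phi(x^*)<\eta$. If $\Phi$ has a modulus at $x^*$, then $\xi_0=\xi/c$ will do.

Conversely, let $\psi_0=1/\xi_0'$ on a small interval $(0,\eta']$. Extend it by $\psi_0(0)=0$ and by a constant beyond $\eta'$. For $s\in[0,1]$, define

$$\psi(s)^2=\inf_{t\ge0}\big\{\psi_0(t)^2+(s-t)_+\big\}.$$

This function is non-decreasing and $1$-Lipschitz, and

$$\min\{\psi_0(s/2)^2,\ s/2\}\le\psi(s)^2\le\psi_0(s)^2.$$

The lower bound makes $1/\psi$ integrable. The upper bound shows that $\psi$, extended by a constant beyond $1$, is a modulus of $\Phi$ at $x^*$.

## Appendix B. Technical proofs

### B.1 Proof of Theorem 6

Fix $c_0>0$ with $\sum_kV(c_0S_k)=\infty$, and set $\epsilon_0=1$ and $L=1/200$. Let $w=\xi^{-1}$ and $\omega=w'=\psi\circ w$. The function $\omega$ is non-decreasing and bounded by $\psi(1)$. It is $\Lambda$-Lipschitz, because $\omega(r')^2-\omega(r)^2\le\Lambda\omega(r')(r'-r)$ for $r<r'$.

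With $P$ the projection onto the unit disc,

$$\nabla g_2(b)=\lambda\,\omega\big((|b|-1)_+\big)P(b).$$

This map is bounded by $\ell:=\lambda(\Lambda+\psi(1))$ and is $\ell$-Lipschitz. Take $\lambda\le\min\{1,c_0/3\}$ so small that $\ell\le1/20$.

*Step 1: the modulus.* Write $p=a-b$ and $q=c-b$. Then

$$\nabla_aF=\mathrm iq,\qquad\nabla_bF=\mathrm i(p-q)+\nabla g_2(b),\qquad\nabla_cF=-\mathrm ip.$$

The critical points are $(z,z,z)$ with $|z|\le1$, and $F=0$ there. Moreover, $|p|,|q|\le\|\nabla F\|$ and $|\nabla g_2|\le3\|\nabla F\|$. Since $F\le w((|b|-1)_+)+|p||q|$, we get

$$\psi(F_+)^2\le\omega\big((|b|-1)_+\big)^2+\Lambda|p||q|\le(9\lambda^{-2}+\Lambda)\|\nabla F\|^2.$$

So $F$ has modulus $\psi$ at its critical points. At all other points this is automatic.

*Step 2: construction of the sequence.* For a sequence with $z^{-1}=z^0$, write

$$(\mathcal Dz)^k=z^{k+1}-z^k-\beta_k(z^k-z^{k-1}).$$

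Put $v^k=b^{k+1}-b^k$ and $G^k=\nabla g_2(b^{k+1})$. The optimality conditions of (7) are

$$L(\mathcal Da)^k=-\mathrm iq^k,\qquad L(\mathcal Db)^k=-\mathrm i(a^{k+1}-c^k)-G^k,\qquad L(\mathcal Dc)^k=\mathrm ip^{k+1}.$$

As $a^{k+1}-c^k=p^{k+1}+v^k-q^k$, they are equivalent to

$$\begin{aligned}p^{k+1}&=-\mathrm iL(\mathcal Db+\mathcal Dq)^k,\\ q^k&=\mathrm iL(\mathcal Db+\mathcal Dp)^k,\\ v^k&=\mathrm iG^k+\mathrm iL(3\mathcal Db+\mathcal Dp+\mathcal Dq)^k.\end{aligned}\tag{13}$$

Prescribe $p^0=0$ and $b^0=1+\xi(1)$. Consider all sequences $(p^{k+1},q^k,v^k)_{k\ge0}$ whose entries have absolute value at most $2\ell$. They form a convex set, which is compact in the product topology.

On this set, $|(\mathcal Db)^k|\le4\ell$ and $|(\mathcal Dp)^k|,|(\mathcal Dq)^k|\le8\ell$. Hence the right side of (13) maps the set into itself. The map is continuous, since each component depends continuously on finitely many entries. The Schauder–Tychonoff theorem gives a fixed point, which is a sequence generated by (7).

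By (8), $F(x^k)\le F(x^0)$. Since $|f(x^k)|\le4\ell^2$ and $g_2$ is coercive, the sequence is bounded.

*Step 3: the force varies slowly.* Let $n_k=|G^k|$ and $r^k=v^k-\mathrm iG^k$. For a bounded sequence $z$, define

$$\|z\|_k=\sup_{j\ge0}2^{-|j-k|}|z^j|.$$

A shift by one index increases this norm by a factor of at most $2$. So $\|\mathcal Dz\|_k\le6\|z\|_k$ and $\|\mathcal Db\|_k\le3\|v\|_k$. With $Q=\|p\|_k+\|q\|_k$, the system (13) gives

$$Q\le3L\|\mathcal Db\|_k+12LQ,\qquad\|r\|_k\le3L\|\mathcal Db\|_k+6LQ.$$

It follows that

$$\|r\|_k\le\tfrac1{50}\|\mathcal Db\|_k,\qquad\|v\|_k\le2\|G\|_k. \tag{14}$$

The sequence $G$ is not identically zero. Otherwise $v=0$ by (14), and then $G^0=\nabla g_2(b^0)\ne0$.

Let $j$ attain the supremum defining $\|G\|_k$. Then $\|G\|_j=n_j>0$, so $|v^j|\le2n_j$ and $|v^{j+1}|\le4n_j$. By the Lipschitz continuity of $\nabla g_2$, each neighbor $j'\ge0$ of $j$ satisfies $n_{j'}\ge(1-4\ell)n_j\ge\frac45n_j$. If $j\ne k$, the neighbor closer to $k$ would give a larger value in the supremum. Hence $j=k$, and for all $j$ and $k$,

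$$n_k>0,\qquad|v^k|\le2n_k,\qquad n_j\le(5/4)^{|j-k|}n_k. \tag{15}$$

In particular, $\rho_k:=|b^k|-1>0$ and $n_k=\lambda\omega(\rho_{k+1})$.

*Step 4: the motion is almost tangential.* We have $b^k=b^{k+1}-\mathrm iG^k-r^k$, and $\mathrm iG^k$ is orthogonal to $b^{k+1}$. Thus

$$|\rho_{k+1}-\rho_k|\le|r^k|+n_k^2/2. \tag{16}$$

For $k\ge1$, this gives

$$|G^k-G^{k-1}|\le n_k|v^k|+\ell|\rho_{k+1}-\rho_k|\le|r^k|+3n_k^2.$$

Insert this bound in the identity

$$(\mathcal Db)^k=r^k-r^{k-1}+\mathrm i(G^k-G^{k-1})+(1-\beta_k)v^{k-1}.$$

Using also (15) and $|(\mathcal Db)^0|\le2n_0$, we obtain

$$\|\mathcal Db\|_k\le4\|r\|_k+3\|(\epsilon+n)n\|_k\le4\|r\|_k+3(\hat\epsilon_k+n_k)n_k,$$

where $\hat\epsilon_k=\max_{0\le j\le k}(5/8)^{k-j}\epsilon_j$. Note that $\hat\epsilon_k\le1$ and $\sum_{j\le k}\hat\epsilon_j\le3(1+S_k)$. Now (14) and (16) give

$$|r^k|\le\tfrac14(\hat\epsilon_k+n_k)n_k\le\tfrac12n_k,\qquad|\rho_{k+1}-\rho_k|\le(\hat\epsilon_k+n_k)n_k. \tag{17}$$

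*Step 5: infinitely many turns.* Suppose that $\sum_kn_k<\infty$. The function $T\circ w$ has derivative $-1/\omega$ and vanishes at $\rho_0=\xi(1)$. By (17),

$$T(w(\rho_{k+1}))-T(w(\rho_k))\le\frac{(\rho_k-\rho_{k+1})_+}{\omega(\rho_{k+1})}\le\lambda(\hat\epsilon_k+n_k).$$

Hence $T(w(\rho_{k+1}))\le c_0S_k+C'$ for a constant $C'\ge0$. By (3),

$$n_k=\lambda\psi(w(\rho_{k+1}))\ge\lambda V(c_0S_k+C')\ge\lambda e^{-\Lambda C'/2}V(c_0S_k).$$

This contradicts the choice of $c_0$. Therefore $\sum_kn_k=\infty$.

By the first bound in (17), the step from $b^k$ to $b^{k+1}$ increases the polar angle by at least $n_k/(2|b^k|)$. So this angle tends to infinity. By Theorem 5, the steps tend to zero and all limit points are critical. Since $|b^k|>1$, the limit points are exactly the points $(z,z,z)$ with $|z|=1$. ∎

### B.2 Proof of Theorem 8

In this proof the iteration index is a subscript. Let $\zeta_k=(s_k,z_k)$ and $\sigma_k=1-\beta_k$. Extend $\zeta,t,y,\sigma$ to negative indices by their values at $0$. Define

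$$\tau_k=t_k-t_{k-1},\qquad v_k=y_k-y_{k-1},\qquad\lambda_k=v_k/y_k,$$

$$\zeta_k^*=(t_k,t_ky_k),\qquad e_k=\zeta_k-\zeta_{k-1}^*,\qquad\mu_k=(\sigma_k+t_k)t_k^5.$$

We choose, in this order, a large $M\ge1$, a small $\delta\le1/M$, a large $N$ and a small $t_*>0$. Constants in $O(\cdot)$ depend only on $c_1$ and $c_2$. Let $U$ be the open set defined by

$$0<t_0<t_*,\qquad\tfrac23\delta<|y_0|<\tfrac32\delta,\qquad|\zeta_0-\zeta_0^*|<t_0^6.$$

We prove by induction that, for all $j$:

- (a) $t_j>0$ and $\delta/2\le|y_j|\le2\delta$; if $j\ge1$, also $\frac12t_j^5\le-\tau_j\le2t_j^5$.
- (b) $|e_j|\le\mu_j$, $\ |\tau_j-\tau_{j-1}|\le M\mu_j$ and $t_j|v_j-v_{j-1}|\le\mu_j$.
- (c) $|\operatorname{Im}\lambda_j|\le2t_j^4$ and $|\operatorname{Re}\lambda_j|\le Nt_j^5$.

These statements hold for $j\le0$. Assume them for $j\le k$, and let symbols without an index refer to the index $k$. Then $|v|\le6\delta t^4$, $\ t^6\le\mu\le2t^5$ and $\mu_{k-1}=O(\mu)$.

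*Step 1: the first block.* As a function of $\zeta$, we have $f=\frac12|J(\zeta-\zeta_k^*)|^2$, where

$$J(s',z')=(s'+\langle\mathrm iz',y\rangle,\ z'-s'y),\qquad\|J-I\|\le|y|\le2\delta.$$

Thus $e_{k+1}=(I-J^*J/L_1^k)(\bar\zeta_k-\zeta_k^*)$, where $\bar\zeta_k$ is the extrapolated point. The matrix in this formula has norm $O(\delta)$. Also,

$$\bar\zeta_k-\zeta_k^*=(1+\beta)e_k-\beta e_{k-1}-(\zeta_k^*-2\zeta_{k-1}^*+\zeta_{k-2}^*)-\sigma(\zeta_{k-1}^*-\zeta_{k-2}^*).$$

We have $\zeta_j^*-\zeta_{j-1}^*=(\tau_j,\ \tau_jy_j+t_{j-1}v_j)$. So the induction hypothesis bounds the first difference above by $O(t^5)$ and the second difference by $O(M\mu)$. Hence

$$e_{k+1}=O(\delta M\mu). \tag{18}$$

The smallest Lipschitz constant of the first block is $\|J\|^2\in[1,(1+2\delta)^2]$. That of the second block lies in $[1,1+|\zeta_{k+1}|^2]$, and $\zeta_{k+1}=O(t)$. Both therefore belong to $[1,1+5\delta]$.

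*Step 2: the variable $t$.* Put $h=1/L_2^k$. At the extrapolated point of the second block, the two residuals in (11) are

$$R=-\beta tv+O(|e_{k+1}|),\qquad R'=-\beta\tau+\beta t\langle\mathrm iy,v\rangle+O(|e_{k+1}|).$$

The update of this block reads

$$\tau_{k+1}=\beta\tau+h(R'-t_{k+1}^5),\qquad v_{k+1}=\beta v+h(s_{k+1}R-\mathrm iR'z_{k+1}). \tag{19}$$

Since $1-h=O(\delta)$, the first equation gives $\tau_{k+1}+ht_{k+1}^5=O(\delta Mt^5)$. The map $r\mapsto r+hr^5$ has slope at least one, so $t_{k+1}=t+O(t^5)$. It follows that

$$-\tau_{k+1}=t_{k+1}^5\big(1+O(\delta M)\big).$$

For small $\delta$, this proves the claims on $t_{k+1}$ and $\tau_{k+1}$ in (a). It also gives $\mu=O(\mu_{k+1})$, so (18) implies $|e_{k+1}|\le\mu_{k+1}$.

Set $\varphi_k=t_k\langle\mathrm iy_k,v_k\rangle-t_k^5$. The first equation of (19) also gives

$$L_2^k(\tau_{k+1}-\tau_k)=\varphi_k-\tau_k+O(\mu).$$

By the induction hypothesis, $\varphi_k-\varphi_{k-1}=O(\mu)$. For $k\ge1$, subtract the same identity at the index $k-1$ to get

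$$L_2^k(\tau_{k+1}-\tau_k)=(L_2^{k-1}-1)(\tau_k-\tau_{k-1})+O(\mu)=O(\mu).$$

For $k=0$, the bound $\tau_1-\tau_0=O(\mu_0)$ holds because $\sigma_0\ge c_1$. The implied constants do not depend on $M$, so the second claim of (b) follows for large $M$. Returning to (19), we also obtain $R'=t^5+O(\mu)$.

*Step 3: the variable $y$.* Define $\nu_k=1-\beta(1-ht^2)$, so that $\max\{\sigma,ht^2\}\le\nu\le\min\{1,\sigma+ht^2\}$. The second equation of (19) becomes

$$v_{k+1}=(1-\nu)v-\mathrm iht^6y+O(t\mu).$$

Hence $t|v_{k+1}-v|=O((\delta+t^2)\mu)$, which proves the last claim of (b).

For small $t_*$, we also get $y_{k+1}=y(1+O(t^4))$. Divide by $y_{k+1}$ and use $t^8\le t\mu=O(\nu t^5)$ to obtain

$$\lambda_{k+1}=(1-\nu)\lambda-\mathrm iht^6+O(\nu t^5/\delta). \tag{20}$$

For $N$ large and then $t_*$ small, it follows that

$$|\operatorname{Re}\lambda_{k+1}|\le(1-\nu/2)Nt^5,\qquad|\operatorname{Im}\lambda_{k+1}|\le(1-\nu/4)\,2t^4.$$

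These bounds imply (c), because $\nu\ge ht^2$ while $t_{k+1}/t=1-O(t^4)$.

Finally, $y_{j-1}/y_j=1-\lambda_j$, and $\sum_{j=1}^{k+1}t_j^5\le2t_0$ by the bounds on $\tau_j$. Therefore

$$\sum_{j=1}^{k+1}\Big|\log\frac{|y_j|}{|y_{j-1}|}\Big|=O(Nt_0). \tag{21}$$

For small $t_*$, this keeps $|y_{k+1}|$ in $[\delta/2,2\delta]$ and completes the induction.

*Step 4: the limit set.* By (a), $t_k$ decreases to zero and the increments of $t_k^{-4}$ lie between two positive constants. Thus $t_k^4$ is of exact order $1/k$ as $k\to\infty$. By (b), $\zeta_k\to0$. By (21), $|y_k|$ converges to some $\rho>0$.

By (12), $\sigma_k=o(t_k^2)$. Hence $\nu_k=(1+o(1))\,t_k^2/L_2^k$ and $\sum_k\nu_k=\infty$. For the bounded sequence $\vartheta_k=-\operatorname{Im}\lambda_k/t_k^4$, equation (20) yields

$$\vartheta_{k+1}-1=(1-\nu_k)(\vartheta_k-1)+o(\nu_k).$$

So $\vartheta_k\to1$, and $\arg(y_k/y_{k-1})=-(1+o(1))\,t_k^4$. These increments tend to zero, eventually have one sign, and are not summable. The set of limit points is therefore

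$$\{(s,z,t,y)=(0,0,0,y):|y|=\rho\},$$

and $F=0=\min F$ on this set. ∎
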